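\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Phase transitions for the topological dimension\\ of Mandelbrot percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Mandelbrot's fractal percolation in $[0,1]^d$ with subdivision parameter $N$ and retention probability $p$. For all $N\ge2$ and $d\ge2$ we show that the topological dimension of the limit set rises from $0$ to $d-1$ at $d-1$ distinct critical probabilities, and that at each of them it already takes the larger value. In particular, for $d\ge3$ the threshold for crossings by sheets is strictly larger than the threshold for crossings by paths, which was known for large $N$. For fixed $N$ and $p$ we also prove that the topological dimension is asymptotic to $\log_2 d$ as $d\to\infty$.
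\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 60K35, 28A80, 54F45, 82B43

\noindent\textbf{Keywords:} fractal percolation, sheet percolation, topological dimension, random surface

\section{Introduction and main results}

Fractal percolation goes back to Mandelbrot \cite{Ma74} and has become a standard example of a random fractal; see \cite{KT25} for a survey. In \cite[Chapter 23]{Ma82} Mandelbrot describes a picture in which the topological dimension of the limit set changes as the parameter passes through a sequence of critical values. In the plane there is one such value, and it has been understood since \cite{CCD88}. Here we treat all dimensions. We show that all the critical values are different, decide what happens at each of them, and find their size in high dimensions. As a consequence we settle the question, left open in \cite{Or96}, of whether path percolation and sheet percolation are distinct phases for every subdivision parameter.

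Fix integers $N\ge2$ and $d\ge1$. The \emph{cubes of level $n\ge1$} are the sets $N^{-n}(z+[0,1]^d)$ with $z\in\{0,\dots,N^n-1\}^d$. Under $\P_p$, every cube of every level is independently \emph{retained} with probability $p$ and \emph{discarded} otherwise. Let $F_n$ be the union of those cubes of level $n$ that are retained together with all cubes of lower level containing them. The limit set is the compact set
\[
F:=\bigcap_{n\ge1}F_n .
\]
It is nonempty with positive probability if and only if $p>N^{-d}$. On the event $\{F\ne\emptyset\}$ its Hausdorff dimension is almost surely $d+\log p/\log N$; see \cite{KT25}.

Two kinds of crossings have been studied. We say that \emph{path percolation} occurs if a connected subset of $F$ meets both of the faces $\{x_1=0\}$ and $\{x_1=1\}$. We say that \emph{sheet percolation} occurs if no path in $[0,1]^d\setminus F$ joins $\{x_d=0\}$ to $\{x_d=1\}$. Let $p_c(N,d)$ and $p_s(N,d)$ be the infima of those $p$ for which the respective event has positive probability.

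Chayes, Chayes and Durrett \cite{CCD88} proved that $0<p_c(N,2)<1$, that a crossing occurs with positive probability at $p_c(N,2)$, and that
\begin{equation}\label{eq:CCD}
\text{for $d=2$ and $p<p_c(N,2)$, the set $F$ is $\P_p$-a.s.\ totally disconnected.}
\end{equation}
Sheets were introduced for $d=3$ in \cite{CCGS91}. Orzechowski \cite{Or96} treated general $d$, identified the limit of $p_s(N,d)$ as $N\to\infty$, and deduced that $p_c(N,d)<p_s(N,d)$ if $d\ge3$ and $N$ is large enough. Broman and Camia showed that both crossing probabilities are discontinuous for large $N$ \cite{BC08}. They also showed, for all $N$ and $d$, that connected components with more than one point are present at their own threshold \cite{BC10}.

Paths and sheets are the two ends of a scale, which is measured by the topological (covering) dimension $\dim F$. As usual, $\dim\emptyset=-1$. The set $F$ has a component with more than one point exactly when $\dim F\ge1$, and sheet percolation forces $\dim F\ge d-1$. We therefore define, for $0\le k\le d$,
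\[
p_k(N,d):=\inf\{p\in(0,1] : \P_p(\dim F\ge k)>0\}.
\]
To our knowledge, the transitions with $1<k<d-1$ have not been separated from the others for any $N$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $d\ge2$, and write $p_k=p_k(N,d)$. Then
\begin{equation}\label{eq:order}
N^{-d}=p_0<p_1<\dots<p_{d-1}<p_d=1,\qquad\text{and}\qquad p_k\le p_{k+1}^2\quad\text{for }0\le k\le d-1 .
\end{equation}
If $p_k\le p<p_{k+1}$, then $\dim F=k$ holds $\P_p$-a.s.\ on $\{F\neq\emptyset\}$. For $d\ge3$,
\begin{equation}\label{eq:pathsheet}
p_c(N,d)\le p_s(N,d)^{2^{d-2}}<p_s(N,d).
\end{equation}
Finally, for fixed $N$ and $p\in(0,1)$, the almost sure value of the dimension on $\{F\ne\emptyset\}$ satisfies
\begin{equation}\label{eq:asymp}
\dim F=\log_2d+O(\log\log d),\qquad\text{as }d\to\infty .
\end{equation}
\end{theorem}

Thus in high dimensions $F$ has Hausdorff dimension $d-O(1)$, while its topological dimension is only logarithmic in $d$. The estimates behind \eqref{eq:asymp} are explicit, and we state them separately below.

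Section \ref{sec:aux} collects the facts from dimension theory that we use. It also shows that the dimension is almost surely constant on survival (Proposition \ref{prop:const}) and monotone in the parameters (Lemma \ref{lem:mon}). Section \ref{sec:bounds} states the lower bounds and then the upper bounds for $p_k(N,d)$, and derives Theorem \ref{thm:main} from them. The bounds are proved in Section \ref{sec:proofs}, in the same order.

\section{Further notation and auxiliary results}\label{sec:aux}

Distances and diameters always refer to the maximum norm. For a cube $Q$ we write $F_Q\subseteq Q$ for the limit set built from the cubes strictly contained in $Q$. For the cubes $Q$ of a given level, these sets are independent rescaled copies of $F$. A \emph{branch} is a nested sequence $Q_1\supset Q_2\supset\cdots$ of retained cubes, where $Q_n$ has level $n$. By K\"onig's lemma, $F$ is the set of limit points of branches. We also allow $d=0$, with one cube at each level; in that case $F$ is a.s.\ empty for $p<1$.

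All spaces below are subsets of Euclidean spaces. Dimension is monotone under inclusion, and a totally disconnected compact set has dimension at most $0$. We need five more classical facts. The first four can be found in \cite{HW41}; for the last one see \cite{Os65}.
\begin{enumerate}
\item[(D1)] A countable union of compact sets of dimension at most $k$ has dimension at most $k$.
\item[(D2)] For any sets $A$ and $B$, one has $\dim(A\cup B)\le\dim A+\dim B+1$.
\item[(D3)] An open cube in $\R^d$ stays connected when a set of dimension at most $d-2$ is removed.
\item[(D4)] If $X$ is compact and $f:X\to\R^d$ is continuous with finite fibers, then $\dim f(X)\ge\dim X$.
\item[(D5)] Let $k\ge0$. A compact set has dimension at most $k$ if and only if, for every $s>0$, it is covered by $k+1$ finite families, each consisting of pairwise disjoint closed sets of diameter at most $s$.
\end{enumerate}
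It is convenient to rephrase (D5).

\begin{definition}
Fix $k\ge0$. An \emph{$r$-chain} is a finite sequence of points in which consecutive points are at distance at most $r$. A set is \emph{$(r,s)$-colorable} if its points can be colored with $k+1$ colors so that every monochromatic $r$-chain has diameter at most $s$.
\end{definition}

Colorability passes to subsets and to smaller $r$. By (D5), a compact set has dimension at most $k$ if and only if for every $s>0$ it is $(r,s)$-colorable for some $r>0$. If a compact set is $(3r,s/2)$-colorable and $r\le s/4$, then its $r$-neighborhood is $(r,s)$-colorable: give each point the color of a nearest point of the set. Since $F_n$ eventually lies in any neighborhood of $F$, we get
\begin{equation}\label{eq:finite}
\{\dim F\le k\}=\bigcap_{s>0}\ \bigcup_{r>0}\ \bigcup_{n\ge1}\{F_n\text{ is $(r,s)$-colorable}\}.
\end{equation}
We may restrict $r$ and $s$ to rational values, so $\dim F$ is measurable. Suppressing $N$, we put
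\[
D(p,d):=\max\{k\ge-1:\P_p(\dim F\ge k)>0\}.
\]

\begin{proposition}\label{prop:const}
On the event $\{F\ne\emptyset\}$ one has $\dim F=D(p,d)$, $\P_p$-almost surely.
\end{proposition}

\begin{proof}
We may assume $p<1$. The set $F$ is the union of the sets $F_Q$ over the retained cubes $Q$ of level $1$. By (D1), the number $y=\P_p(\dim F\le k)$ therefore solves $y=(1-p+py)^{N^d}$ for every $k\ge-1$. The only solutions in $[0,1]$ are $1$ and the extinction probability $\P_p(F=\emptyset)$. If $-1\le k<D(p,d)$, then $y<1$. In that case $\{\dim F\le k\}$ agrees up to a null set with its subevent $\{F=\emptyset\}$.
\end{proof}

\begin{lemma}\label{lem:mon}
The function $D(p,d)$ is nondecreasing in $p$ and in $d$. Moreover, for $d\ge2$,
\begin{equation}\label{eq:compare}
p_c(N,d)\le p_1(N,2)\qquad\text{and}\qquad p_{d-1}(N,d)\le p_s(N,d),
\end{equation}
and sheet percolation implies $\dim F\ge d-1$.
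\end{lemma}

\begin{proof}
Monotonicity in $p$ follows from the usual coupling. The set $F\cap\{x_d=0\}$ is a fractal percolation in dimension $d-1$ with the same $N$ and $p$. This gives monotonicity in $d$, and also $p_c(N,d)\le p_c(N,2)$. By \eqref{eq:CCD} we have $p_c(N,2)\le p_1(N,2)$.

Suppose now that $\dim F\le d-2$. Then each of the faces $\{x_d=0\}$ and $\{x_d=1\}$ contains a point outside the closed set $F$. By (D3), the open set $(0,1)^d\setminus F$ is connected. Hence the two points are joined by a path avoiding $F$, and sheet percolation fails.
\end{proof}

\section{Bounds on the Critical Probabilities}\label{sec:bounds}

\subsection{Lower Bounds for $p_k(N,d)$}

\begin{proposition}[Recursive bound]\label{prop:rec}
For $d\ge1$ and $p\in(0,1)$,
\[
D(p,d)\le D(p^2,d-1)+1 .
\]
Consequently, $p_k(N,d-1)\le p_{k+1}(N,d)^2$ for $0\le k\le d-1$.
\end{proposition}

The case $d=2$, $k=0$ is the bound $p_c(N,2)\ge N^{-1/2}$ of \cite{CCD88}. Our proof extends its mechanism, which is that two neighboring cubes can only meet along a face in a percolation with parameter $p^2$.

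\begin{proposition}[Bound uniform in $N$]\label{prop:lower}
For $1\le k\le d-1$,
\[
\log\frac1{p_k(N,d)}\le 2^{1-k}(d-k+1)\log 3 .
\]
\end{proposition}

\begin{proposition}[Behavior at the critical points]\label{prop:open}
Let $0\le k\le d-1$. If $D(p,d)\le k$, then $p<p_{k+1}(N,d)$.
\end{proposition}

For $k=0$, Proposition \ref{prop:open} is due to Broman and Camia \cite{BC10}.

\subsection{Upper Bounds for $p_k(N,d)$}

\begin{proposition}[Sheets]\label{prop:sheet}
Let $d\ge2$ and $1-p\le3000^{-d}$. Then, for every $N\ge2$, sheet percolation has positive probability.
\end{proposition}

The existence of sheets for $p$ near $1$ is known from \cite{CCGS91,Or96}. We include a proof because we need a bound that is exponential in $d$ and uniform in $N$.

\begin{proposition}[High dimensions]\label{prop:high}
Let $k\ge1$ and $d\ge20(k+2)^4\log\big(20(k+2)N\big)$. Then
\[
\log\frac1{p_k(N,d)}\ge\frac{d}{(k+2)^3\,2^{k+2}} .
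\]
\end{proposition}

\begin{remark}
Propositions \ref{prop:lower} and \ref{prop:high} show that, for large $d$, the quantity $\log(1/p_k)$ equals $2^{-k}d$ up to a factor polynomial in $k$. At the other end of the scale, Propositions \ref{prop:lower} and \ref{prop:sheet} together with \eqref{eq:compare} give $3000^{-d}\le1-p_s(N,d)\le9\cdot2^{-d}$ for all $N$. For $d\ge3$ we do not claim that $p_1=p_c$ or that $p_{d-1}=p_s$. The inequalities \eqref{eq:compare} are all that we use.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $D(p,0)=-1$ for $p<1$, Proposition \ref{prop:rec} gives $D(p,d)\le d-1$ for such $p$. Thus $p_d=1$. By Proposition \ref{prop:sheet} and \eqref{eq:compare} we have $p_{d-1}\le p_s<1$. Lemma \ref{lem:mon} and Proposition \ref{prop:rec} yield
\[
p_k(N,d)\le p_k(N,d-1)\le p_{k+1}(N,d)^2 .
\]
As $p_0=N^{-d}>0$, this proves \eqref{eq:order}. Proposition \ref{prop:open} shows that $D(p_k,d)\ge k$ for $k\ge1$. Together with monotonicity and Proposition \ref{prop:const}, this gives the stated value of $\dim F$ on $[p_k,p_{k+1})$.

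Next, \eqref{eq:pathsheet} follows from $0<p_s<1$ and
\[
p_c(N,d)\le p_1(N,2)\le p_2(N,3)^2\le\dots\le p_{d-1}(N,d)^{2^{d-2}}\le p_s(N,d)^{2^{d-2}} .
\]

Finally, fix $p\in(0,1)$. If $D(p,d)=k\ge1$, then $p\ge p_k$, and Proposition \ref{prop:lower} gives $2^k\le3d/\log(1/p)$. Conversely, choose $C\ge2$ with $2^{C-2}>\log(1/p)$, and let $k=\lfloor\log_2d-3\log_2\log_2d-C\rfloor$. For large $d$, Proposition \ref{prop:high} applies and gives $\log(1/p_k)\ge2^{C-2}$. Hence $p>p_k$ and $D(p,d)\ge k$. This proves \eqref{eq:asymp}.
\end{proof}

\section{Proofs}\label{sec:proofs}

The \emph{index distance} between two cubes $N^{-n}(z+[0,1]^d)$ and $N^{-n}(z'+[0,1]^d)$ of the same level is $\|z-z'\|_\infty$.

\subsection{Lower Bounds for $p_k(N,d)$}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
Let $Q\ne Q'$ be intersecting cubes of the same level $n_0$. Then $S=Q\cap Q'$ is a common face of dimension at most $d-1$. For $n>n_0$, each $N$-adic subcube $T$ of $S$ of level $n$ is a face of exactly one level-$n$ cube in $Q$ and of exactly one level-$n$ cube in $Q'$. Declare $T$ retained if both of these cubes are retained. No cube is used twice, so this defines a fractal percolation on $S$ with parameter $p^2$. Call its limit set $F(Q,Q')$, and let $\Sigma$ be the union of these countably many compact sets. By Lemma \ref{lem:mon} and (D1), almost surely
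\begin{equation}\label{eq:Sigma}
\dim\Sigma\le D(p^2,d-1).
\end{equation}

We claim that a point $x$ which is the limit of two different branches $(Q_n)$ and $(Q_n')$ lies in $\Sigma$. Let $I_n$ be the set of coordinates in which the projections of $Q_n$ and $Q_n'$ differ. These sets increase with $n$ and are eventually nonempty. Hence they are equal to a fixed nonempty set from some level $n_0$ on. For $n>n_0$, the intersections $Q_n\cap Q_n'$ are then nested $N$-adic subcubes of $Q_{n_0}\cap Q'_{n_0}$. All of them are retained and contain $x$. Thus $x\in F(Q_{n_0},Q'_{n_0})$, as claimed.

Now fix $n$, and let $Q$ range over the level-$n$ cubes that are retained together with all their ancestors. By the claim, the sets $F_Q\setminus\Sigma$ are pairwise disjoint. They form a finite partition of $F\setminus\Sigma$ into relatively closed sets of diameter at most $N^{-n}$. Hence $\dim(F\setminus\Sigma)\le0$. The first assertion follows from (D2) and \eqref{eq:Sigma}. For the second, note that $D(p,d)\ge k+1$ now implies $D(p^2,d-1)\ge k$.
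\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Suppose that $F$ has a connected subset of diameter at least $\varepsilon>0$. Then for every $n$ there is a sequence of $t=\lceil\varepsilon N^n\rceil$ distinct retained cubes of level $n$ in which consecutive cubes intersect. The expected number of such sequences is at most $N^{nd}(3^dp)^t$. This tends to $0$ if $p<3^{-d}$. Therefore $p_1(N,d)\ge3^{-d}$ in every dimension. Applying Proposition \ref{prop:rec} $k-1$ times gives
\[
p_k(N,d)^{2^{k-1}}\ge p_1(N,d-k+1)\ge3^{-(d-k+1)}.\qedhere
\]
\end{proof}

For Proposition \ref{prop:open} we need a sufficient condition for $D(p,d)\le k$ that involves only finitely many cubes. Colorings of neighboring cubes need not fit together. They do fit when they live on well separated scales. The following lemma is the argument behind the finite union theorem for asymptotic dimension of Bell and Dranishnikov \cite{BD01}.

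\begin{lemma}[Gluing of colorings]\label{lem:glue}
Let $A$ be $(r,s)$-colorable and let $A'$ be $(r',s')$-colorable, where $s'+2r'\le r$. Then $A\cup A'$ is $(r',s+2s'+2r')$-colorable.
\end{lemma}

\begin{proof}
Use the first coloring on $A$ and the second on $A'\setminus A$, and consider a monochromatic $r'$-chain. Every run of consecutive points outside $A$ has diameter at most $s'$. This finishes the proof if the chain avoids $A$. Otherwise, its points in $A$ form a monochromatic $r$-chain, which has diameter at most $s$. Every other point of the chain is within $s'+r'$ of one of them.
\end{proof}

\begin{lemma}[Criterion for dimension at most $k$]\label{lem:crit}
Let $k\ge0$. For $1\le i\le2^d$, let $n_i\ge1$ be integers and let $r_i,s_i>0$ satisfy
\begin{equation}\label{eq:scales}
s_1=1,\qquad r_i\le s_i/2,\qquad s_{i+1}=r_i/2 .
\end{equation}
Suppose that
\begin{equation}\label{eq:crit}
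\P_p\big(F_{n_i}\text{ is not $(r_i,s_i)$-colorable}\big)<\tfrac12\,9^{-d}\qquad\text{for all }1\le i\le 2^d.
\end{equation}
Then $D(p,d)\le k$.
\end{lemma}

\begin{proof}
Fix $n$ and magnify by $N^n$, so that the cubes of level $n$ become unit cubes $z+[0,1]^d$. Divide them into $2^d$ classes according to the parities of the coordinates of $z$. A cube $Q$ of class $i$ is called \emph{good} if the $n_i$-th approximation of $F_Q$ is $(r_i,s_i)$-colorable, and \emph{bad} otherwise. Cubes are bad independently, each with probability less than $9^{-d}/2$.

Let $A_i$ be the union of the sets $F_Q$ over the good cubes of class $i$. These cubes are at distance at least $1>r_i$ from each other, so $A_i$ is $(r_i,s_i)$-colorable. By \eqref{eq:scales} we have $s_{i+1}+2r_{i+1}\le r_i$ and $s_{i+1}\le s_i/4$. We may therefore add the sets $A_i$ one at a time, using Lemma \ref{lem:glue}. Since $1+3\sum_{i\ge2}s_i\le2$, the set $A=\bigcup_iA_i$ is $(r,2)$-colorable with $r=r_{2^d}\le1/2$. Extend this coloring to the magnified set $F$ by giving all points outside $A$ the first color. These points lie in bad cubes.

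Link two bad cubes if their index distance is at most $4$. The probability that there is a linked sequence of $n^2$ distinct bad cubes is at most $N^{nd}2^{-n^2}$. By the Borel--Cantelli lemma, almost surely for all large $n$, every linked cluster of bad cubes has diameter at most $4n^2$.

Consider a monochromatic $r$-chain. Its runs in $A$ have diameter at most $2$. Thus successive points outside $A$ are at distance at most $3$, and so they all lie in one cluster. If there is such a point, every other point of the chain is within distance $3$ of that cluster. In either case the chain has diameter at most $4n^2+6$. Undoing the magnification, we see that almost surely $F$ is $(rN^{-n},(4n^2+6)N^{-n})$-colorable for all large $n$. Hence $\dim F\le k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:open}]
Assume $D(p,d)\le k$, so that in particular $p<1$. By \eqref{eq:finite}, for every $s>0$ the probability that $F_n$ is $(r,s)$-colorable tends to $1$ as $r\downarrow0$ and $n\uparrow\infty$. We can therefore choose $(r_1,n_1),(r_2,n_2),\dots$ successively so that \eqref{eq:scales} and \eqref{eq:crit} hold. The finitely many probabilities in \eqref{eq:crit} are polynomials in $p$. Hence \eqref{eq:crit} also holds for some $p'>p$. Lemma \ref{lem:crit} gives $D(p',d)\le k$, and so $p<p'\le p_{k+1}(N,d)$.
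\end{proof}

\subsection{Upper Bounds for $p_k(N,d)$}

\begin{proof}[Proof of Proposition \ref{prop:sheet}]
Put $q=1-p$ and tile $\R^d$ with independent copies of the model. For a cube $R$, let $R^+$ and $R^{++}$ be the concentric cubes with three and five times its side length. Fix a unit cube $Q$ of the tiling. Let $\pi_n$ be the probability that some path from $Q$ to $\partial Q^+$ lies in the union of the discarded cubes of levels $1,\dots,n$ contained in $Q^+$. Then $\pi_0=0$, and $\pi_n$ is nondecreasing. We will show that
\begin{equation}\label{eq:pi}
\pi_n\le4\cdot15^dq<1\qquad\text{for all }n .
\end{equation}
This suffices. Indeed, by compactness, a path in $[0,1]^d\setminus F$ between $\{x_d=0\}$ and $\{x_d=1\}$ avoids some $F_n$. An initial piece of it is then a path as above for the unit cube $Q$ directly below $[0,1]^d$.

Let $\ell$ be minimal with $L:=N^\ell\ge6$, and put $t=\lfloor L/3\rfloor\ge2$. There are at most $2\cdot15^d$ cubes of levels $1,\dots,\ell-1$ in $Q^+$. Call a cube $R$ of level $\ell$ \emph{bad} if $R^+$ contains a discarded cube of level $\ell$, or if $R$ is joined to $\partial R^+$ within the discarded cubes of levels $\ell+1,\dots,\ell+n$ contained in $R^+$. This has probability at most $y:=3^dq+\pi_n$. For cubes at pairwise index distance at least $3$, these events are independent.

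Suppose that $\gamma$ is a path as in the definition of $\pi_{n+\ell}$, and that no cube of level less than $\ell$ in $Q^+$ is discarded. Let $R_1\subseteq Q$ be a cube of level $\ell$ containing the starting point of $\gamma$. Given $R_i$, let $\tau_i$ be the last time at which $\gamma$ is in $R_i^{++}$. Let $R_{i+1}$ be a cube of level $\ell$ that contains $\gamma(\tau)$ for a sequence of times $\tau$ decreasing strictly to $\tau_i$. Then $R_{i+1}$ has index distance exactly $3$ from $R_i$, and at least $3$ from $R_1,\dots,R_{i-1}$. For $i\le t$, the cube $R_i^{++}$ lies within distance $(3i-1)/L<1$ of $Q$. So $\gamma$ does leave it, and $R_i$ is bad.

There are at most $L^d7^{d(t-1)}$ possible sequences $R_1,\dots,R_t$, and $L\le3t+2\le8^{t-1}$. Therefore
\[
\pi_{n+\ell}\le2\cdot15^dq+y\,(56^dy)^{t-1}.
\]
If \eqref{eq:pi} holds for $n$, then $y\le5\cdot15^dq$ and $56^dy\le5\,(840/3000)^d\le2/5$. So \eqref{eq:pi} holds for $n+\ell$ as well. By induction and monotonicity it holds for all $n$.
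\end{proof}

To prove Proposition \ref{prop:high} we map a very dense fractal percolation of small dimension $m$ into $F$. The many spare coordinates of $\R^d$ give each small piece of $[0,1]^m$ exponentially many possible positions. The construction is arranged so that each position requires only $2^m$ retained cubes, which matches the repeated squaring in Proposition \ref{prop:rec}.

\begin{lemma}[Criterion for dimension at least $m-1$]\label{lem:embed}
Let $m\ge2$, and put $K=m+1$, $M=20KN$ and $b=\lfloor d/K^3\rfloor$. If
\begin{equation}\label{eq:cond}
2^b\ge M^{3m}p^{-2^m},
\end{equation}
then $D(p,d)\ge m-1$.
\end{lemma}

\begin{proof}
The $M$-adic subcubes of $[0,1]^m$ of side $M^{-n}$ will be called \emph{cells} of level $n$, to distinguish them from the cubes of $[0,1]^d$. A point of $[0,1]^m$ is \emph{generic} if all its coordinates are irrational. The proof has four steps.

\medskip
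\noindent\textit{Step 1: Bricks.} For $i\in\{0,\dots,m\}$, the \emph{boxes of class $i$} are the sets $[i+1,i+K]^m+Kz$ with $z\in\Z^m$. Boxes of the same class are at distance at least $1$. For $c\in\Z^m$, the set $c+[0,1]^m$ lies in a box of class $i$ unless some coordinate of $c$ is congruent to $i$ modulo $K$. So it lies in at least one box, and we assign it to the box of smallest class. For each box, take the union of the unit cubes assigned to it, if there are any.

Let $u_n=M^{-n}/K$. Apply the map $x\mapsto u_n\big(x+(\frac12,\dots,\frac12)\big)$ to these unions. Those images which meet $[0,1]^m$ are the \emph{bricks of level $n$}, for $n\ge1$. Each generic point $x$ lies in exactly one brick $B_n(x)$ of level $n$. The boundary of a brick of level $n$ lies in hyperplanes $\{x_i=h\}$ with
\begin{equation}\label{eq:walls}
h\in u_n(\Z+\tfrac12)\subseteq M^{-n-1}\Z .
\end{equation}
For a brick $B$ of level $n$, let $\widehat B$ be its closed $u_n/20$-neighborhood. Then $\diam\widehat B<M^{-n}$. In particular, $B$ meets at most $2^m$ cells of level $n$. For distinct bricks of level $n$ and of the same class, the sets $\widehat B$ are at distance at least $0.9\,u_n$. We also note that
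\begin{equation}\label{eq:tail}
(N-1)\sum_{i>n}M^{-i}\le NM^{-n-1}=u_n/20 .
\end{equation}

\medskip
\noindent\textit{Step 2: Bump functions whose digits do not collide.} For $n\ge j$ let
\[
S_{j,n}=\Big\{\sum_{i=j+1}^nc_iM^{-i}: c_i\in\{0,\dots,N-1\}\Big\},
\]
so that $S_{j,j}=\{0\}$. For a brick $B$ of level $j$, put $w_n^B=0$ for $n<j$, and
\[
w_n^B(x)=\#\{s\in S_{j,n}:s\ge\dist(x,B)\}\qquad\text{for }n\ge j .
\]
Define $e_n^B=w_n^B-Nw_{n-1}^B$. Then $e_j^B$ is the indicator function of $B$. For $n>j$, the set $S_{j,n}$ arises from $S_{j,n-1}$ by replacing each $s$ by $s,s+M^{-n},\dots,s+(N-1)M^{-n}$. Hence $e_n^B(x)\in\{0,\dots,N-1\}$, and
\begin{equation}\label{eq:digit}
e_n^B(x)\ne0\quad\Longrightarrow\quad s<\dist(x,B)\le s+(N-1)M^{-n}\ \text{ for some }s\in S_{j,n-1}.
\end{equation}
If $\xi_i$ are independent and uniform on $\{0,\dots,N-1\}$, then
\[
\varphi^B(x):=\sum_{n\ge1}e_n^B(x)N^{-n}=\lim_{n\to\infty}N^{-n}w_n^B(x)=N^{-j}\,\P\Big(\sum_{i>j}\xi_iM^{-i}\ge\dist(x,B)\Big).
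\]
The random series has no atoms, so $\varphi^B$ is continuous. By \eqref{eq:tail}, $\varphi^B$ and all $e_n^B$ vanish outside $\widehat B$.

Say that a brick $B'$ of level $j$ \emph{disturbs} a brick $B$ of level $n>j$ if $e_l^{B'}(x)\ne0$ for some $x\in\widehat B$ and some $l\ge n$. We claim that each brick $B$ is disturbed by at most $mK$ bricks.

For $x$ and $B'$ as in this definition we have $x\notin B'$. So $\dist(x,B')=|x_i-h|$ for some direction $i$ and some $h\in u_j(\Z+\frac12)$. Suppose that the same direction $i$ occurs for two levels $j<j'<n$, with points $x,x'\in\widehat B$ respectively. By \eqref{eq:walls}, \eqref{eq:tail} and \eqref{eq:digit}, the coordinate $x_i$ is within $u_{j'}/20$ of $M^{-j'}\Z\subseteq u_{j'}\Z$. On the other hand, $x_i'$ is within $u_{j'}/20$ of $u_{j'}(\Z+\frac12)$. Thus
\[
|x_i-x_i'|\ge0.4\,u_{j'}>M^{-n}>\diam\widehat B,
\]
which is impossible. So the bricks disturbing $B$ have at most $m$ different levels. For each level $j<n$ we have $\diam\widehat B<0.9\,u_j$. Hence $\widehat B$ meets $\widehat{B'}$ for at most one brick $B'$ of level $j$ in each of the $K$ classes. This proves the claim.

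Choose $K^3$ disjoint \emph{groups} of $b$ coordinates in $\{1,\dots,d\}$, and reserve $K^2$ groups for each class. Since $K^2>mK$, we can go through the levels in increasing order and give each brick a group of its class which differs from the groups of all bricks that disturb it. This assignment is deterministic, and it has the following property:
\begin{equation}\label{eq:nocarry}
\text{for all $x$, $n$ and each group, at most one brick $B$ with that group has $e_n^B(x)\ne0$.}
\end{equation}
Indeed, two such bricks of the same level would have the same class, so their neighborhoods would be disjoint. If they had different levels, one would disturb the other.

\medskip
\noindent\textit{Step 3: Choice of the map.} A \emph{candidate} for a brick $B$ is one of the $2^b$ vectors in $\{0,1\}^d$ supported on the group of $B$. Given a candidate $a_B$ for each brick, define
\[
f=\sum_Ba_B\varphi^B,\qquad\delta_n=\sum_Ba_Be_n^B .
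\]
The bricks of level $j$ contribute at most $N^{-j}$ to each coordinate of $f$, so $f$ is continuous on $[0,1]^m$. By \eqref{eq:nocarry} we have $\delta_n(x)\in\{0,\dots,N-1\}^d$, and $f(x)=\sum_n\delta_n(x)N^{-n}$. Therefore
\[
Q_n(x)=\sum_{i=1}^n\delta_i(x)N^{-i}+[0,N^{-n}]^d
\]
is a cube of level $n$. These cubes are nested and contain $f(x)$.

Let $B$ be a brick of level $n$, and let $x\in B$ be generic. The only contribution to $\delta_1(x),\dots,\delta_n(x)$ from bricks of level at least $n$ is the summand $a_B$ in $\delta_n(x)$. The contributions from lower levels are constant on the generic points of each cell of level $n$. To see this, let $B'$ have level less than $n$ and let $s\in M^{-n}\Z$. Then by \eqref{eq:walls} the set $\{\dist(\cdot,B')\le s\}$ is a union of $M$-adic cubes of side $M^{-n}$.

Once the vectors of the lower levels are fixed, we may therefore define $\mathcal Q(B,a)$ as the set of cubes $Q_n(x)$, for generic $x\in B$, that results from the choice $a_B=a$. It has at most $2^m$ elements. By \eqref{eq:nocarry}, the restriction of $\delta_n(x)$ to the group of $B$ is $a$. So for fixed $B$ the sets $\mathcal Q(B,a)$ are pairwise disjoint.

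Put $J=\lceil M^mp^{-2^m}\rceil$. We treat the bricks one at a time, in order of increasing level. For the current brick $B$, take the first $J$ candidates $a$, in a fixed order, for which no cube of $\mathcal Q(B,a)$ has been inspected before. Inspect all cubes in these $J$ sets, and say that they \emph{belong to} $B$. If one of the sets consists of retained cubes only, let $a_B$ be the first candidate with this property. Otherwise let $a_B$ be the first of the $J$ candidates, and call $B$ \emph{bad}. No cube belongs to two bricks.

We have to check that $J$ such candidates exist. Let $B$ have level $n$, and suppose that a cube in some $\mathcal Q(B,a)$ belongs to an earlier brick $B'$. Then $B'$ also has level $n$. If $n\ge2$, the parent of that cube equals $Q_{n-1}(x)=Q_{n-1}(x')$ for some generic $x\in B$ and $x'\in B'$. This parent belongs to both $B_{n-1}(x)$ and $B_{n-1}(x')$. These two bricks therefore coincide, and $\|x-x'\|_\infty\le M^{1-n}$. For $n=1$ this inequality holds trivially.

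So $B'$ meets a fixed cube of side $3M^{1-n}=3KMu_n$ around $B$. At most $(4KM)^m$ bricks of level $n$ do so, including $B$ itself. At most $2^mJ$ cubes belong to each of them, and each cube excludes at most one candidate. The number of excluded candidates is thus at most $(8KM)^mJ-J$. By \eqref{eq:cond},
\[
(8KM)^mJ\le2(8K)^mM^{2m}p^{-2^m}\le M^{3m}p^{-2^m}\le2^b,
\]
so at least $J$ candidates remain.

The $J$ sets inspected for $B$ are disjoint, and none of their cubes has been inspected before. Given the past, $B$ is therefore bad with probability at most
\[
\big(1-p^{2^m}\big)^J\le\exp(-M^m)=:\varepsilon .
\]

\medskip
\noindent\textit{Step 4: Comparison with a dense percolation.} Consider all pairs $(B,c)$ in which $c$ is a cell that meets $B$ and has the same level. Mark these pairs independently with probability $\varepsilon^{2^{-m}}$. The events that all pairs of a brick are marked are independent, and each has probability at least $\varepsilon$. By the conditional bound in Step 3, we can couple the marks with the percolation so that all pairs of every bad brick are marked.

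Discard a cell if one of its pairs is marked. A cell meets at most $(2K)^m$ bricks of its level. So cells are discarded independently, each with probability at most
\[
(2K)^m\exp\big(-(M/2)^m\big)\le3000^{-m},
\]
where we used $(M/2)^m\ge(20K)^m\ge m\log(6000K)$. Let $X\subseteq[0,1]^m$ be the resulting limit set. We apply Proposition \ref{prop:sheet} in dimension $m$, with subdivision parameter $M$. Together with Lemma \ref{lem:mon}, it shows that $\dim X\ge m-1$ with positive probability. In view of (D4), it remains to prove that $f(X)\subseteq F$ and that $f$ has finite fibers.

Let $x\in X$. At every level, $x$ lies in a cell that is not discarded, so $x$ lies in no bad brick. Fix $n$. The finitely many bad bricks of level at most $n$ are closed, so they also miss every generic $x'$ close enough to $x$. For such $x'$ the cubes $Q_1(x'),\dots,Q_n(x')$ are all retained, and so $f(x')\in F_n$. By continuity, $f(x)\in F_n$. As $n$ was arbitrary, $f(x)\in F$.

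Finally, let $x\in[0,1]^m$ and $n\ge1$. Approximate $x$ by generic points along which $B_n$ and $Q_n$ are constant. This shows that $f(x)$ lies in a cube of level $n$ which belongs to a brick containing $x$. A point $y$ lies in at most $2^d$ cubes of level $n$, and each of them belongs to at most one brick. So for every $n$, the fiber $f^{-1}(y)$ is covered by at most $2^d$ sets of diameter less than $M^{-n}$. It therefore has at most $2^d$ points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
We use Lemma \ref{lem:embed} with $m=k+1$, so that $K=k+2$. By assumption, $d/K^3\ge20K\log M$. Hence
\[
b\log2-3m\log M\ge\frac{d}{K^3}\log2-3K\log M\ge\frac{d}{2K^3}.
\]
Thus \eqref{eq:cond} holds whenever $2^{k+1}\log(1/p)\le d/(2K^3)$. For every such $p$ we obtain $D(p,d)\ge k$, and therefore $p_k(N,d)\le p$.
\end{proof}

\end{document}
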